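\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{{\mathcal S}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\Fcr}{F_{\mathrm{cr}}}
\newcommand{\Ri}{\mathrm{Ri}}

\title{Nonexistence of fast subcritical solitary waves in stratified water}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a solitary wave on stably stratified water with a free surface is either a supercritical wave of elevation or is no faster than a limiting speed of internal waves. The density and the current may be continuous or layered, and nothing is assumed about the sign, symmetry or size of the wave. In the absence of a current this excludes all Froude numbers with $\varkappa<F^2\le 1-\varkappa$, where $\varkappa=(\sqrt{\rho_b}-\sqrt{\rho_t})/(\sqrt{\rho_b}+\sqrt{\rho_t})$ and $\rho_b,\rho_t$ are the densities at the bottom and at the top. We also prove the Benjamin--Lighthill upper bound for the flow force of stratified waves when the bulk Richardson number is at most $1$. This constant cannot be increased.
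\end{abstract}

\maketitle

\section{Introduction}

Let an ideal incompressible fluid of variable density $\varrho$ fill the plane region $0<y<\eta(x)$ between a flat bottom and a free surface. For a gravity wave of permanent form, the velocity $(u,v)$ relative to the wave and the pressure $P$ satisfy
\begin{subequations}\label{euler}
\begin{align}
\varrho(uu_x+vu_y)&=-P_x,\\
\varrho(uv_x+vv_y)&=-P_y-g\varrho,\label{euler:v}\\
u_x+v_y&=0,\\
u\varrho_x+v\varrho_y&=0,
\end{align}
together with
\begin{equation}
v=0\ \text{ on } y=0,\qquad v=u\eta_x\ \text{ and }\ P=0\ \text{ on } y=\eta .
\end{equation}
\end{subequations}
We allow finitely many interfaces. These are streamlines across which $\varrho$ and the tangential velocity may jump, while $P$ remains continuous. Only flows with
\begin{equation}\label{uni}
0<\inf u\le \sup u<\infty
\end{equation}
are considered, so that every streamline is a graph over the $x$-axis. Each solution has a flow force
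\[
\FF=\int_0^{\eta}(P+\varrho u^2)\,dy,
\]
which does not depend on $x$.

\subsection{Stream solutions}

We fix a horizontal flow, to be called \emph{the stream}, and choose units in which $g=1$ and the depth of the stream is $1$. Its velocity, density and pressure are
\[
u=U(y),\qquad \varrho=\rho(y),\qquad P=P_0(y)=\int_y^1\rho ,
\]
and its flow force is denoted by $\FF_0$. We assume that there are $\gamma\in(0,1)$ and levels $0=d_0<\dots<d_n=1$ such that $U$ and $\rho$ are positive and of class $C^{1,\gamma}$ on each $[d_{i-1},d_i]$. The stratification is stable, meaning that $\rho$ is non-increasing. Put $\rho_b=\rho(0)$, $\rho_t=\rho(1)$ and
\[
a=\rho U^2,\qquad \mu=-d\rho\ \text{ on }(0,1),\qquad \nu=\mu+\rho_t\delta_1 .
\]
Thus $\mu$ is a non-negative measure of mass $\rho_b-\rho_t$, and $\nu$ includes also the density jump at the surface.

Following \cite{CWW} we write $U=FU_0$, where the shape $U_0$ is fixed and $F>0$ is the Froude number. If there is no current, then $U_0\equiv1$ and $F$ is the wave speed divided by $\sqrt{g\cdot\text{depth}}$. Two values of $F$ will be important. The first is the critical one, given by
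\begin{equation}\label{Fcr}
\Fcr^2=\max\left\{\frac{\int\varphi^2\,d\nu}{\int_0^1\rho U_0^2\varphi'^2\,ds}:\ \varphi\in H^1(0,1),\ \varphi(0)=0,\ \varphi\not\equiv0\right\}.
\end{equation}
It corresponds to infinitesimal long surface waves. The stream is subcritical if $F<\Fcr$ and supercritical if $F>\Fcr$.

To define the second value, we call an absolutely continuous function $k$ with $k'>-1$ almost everywhere a \emph{profile}. A profile describes a vertical displacement $s\mapsto s+k(s)$ of the streamlines which preserves their order. We set
\begin{equation}\label{Fstar}
F_*^2=\sup\left\{\frac{\int k^2\,d\mu}{\int_0^1\rho U_0^2\,\dfrac{k'^2}{1+k'}\,ds}:\ k\not\equiv0\text{ is a profile},\ k(0)=k(1)=0\right\}.
\end{equation}
This number belongs to internal waves of finite amplitude under a rigid lid. The inequality $F\ge F_*$ says that the stream has the least flow force among its vertical displacements of the same depth; see \eqref{I}. For two homogeneous layers without a current, $F_*$ is the speed of the conjugate flow which limits the solitary waves of Amick and Turner \cite{AT}. For constant density $F_*=0$.

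Given a solution of \eqref{euler}--\eqref{uni} with the same volume flux as the stream, we attach the label $s\in[0,1]$ to the streamline below which the flux equals $\int_0^sU$. We write this streamline as
\[
y=s+w(x,s).
\]
The solution is called a \emph{wave} on the stream if the density and the total head on each streamline are those of the stream,
\begin{equation}\label{bern}
\varrho=\rho(s),\qquad P+\tfrac12\varrho(u^2+v^2)+\varrho y=P_0(s)+\tfrac12a(s)+\rho(s)s,
\end{equation}
and if $w$ is continuous in $S=\R\times[0,1]$ and has finite $C^{2,\gamma}$ norm in each layer $S_i=\R\times[d_{i-1},d_i]$. The wave is trivial if $w\equiv0$. It is \emph{half-solitary} if $w(x,s)\to0$ uniformly in $s$ as $x\to+\infty$. This class contains solitary waves and bores. Note that \eqref{bern} is automatic for solutions that approach the stream at infinity.

\subsection{Formulations of main results}

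The first theorem gives a gap in the set of speeds of solitary waves.

\begin{theorem}\label{thm:main}
There are no nontrivial half-solitary waves with $F_*<F\le\Fcr$. If $F>\Fcr$, then every nontrivial wave is a wave of elevation, that is, $w>0$ for $0<s\le1$.
\end{theorem}

When there is no current, the gap can be estimated through the density ratio alone.

\begin{corollary}\label{cor}
Let $U_0\equiv1$ and $\varkappa=(\sqrt{\rho_b}-\sqrt{\rho_t})/(\sqrt{\rho_b}+\sqrt{\rho_t})$. Then $F_*^2\le\varkappa$ and $\Fcr^2\ge1-\varkappa$. In particular, no nontrivial half-solitary wave has
\[
\varkappa<F^2\le1-\varkappa .
\]
\end{corollary}

The last interval is nonempty whenever $\rho_b<9\rho_t$. If $\rho_b\le1.01\rho_t$, it contains all Froude numbers between $0.05$ and $0.998$, however the density is distributed.

For constant density, Craig and Sternberg \cite{CS} conjectured that all solitary waves are supercritical. Kozlov, Lokharu and Wheeler \cite{KLW} proved this for arbitrary vorticity, and their theorem is the case $\mu=0$, $n=1$ of the first claim above. For stratified water, the closest results that we know are those of Chen, Walsh and Wheeler \cite{CWW}. They showed that no solitary wave has $F=\Fcr$, and that a solitary wave \emph{of elevation} is either supercritical or slower than a certain subcritical speed. Theorem~\ref{thm:main} needs no sign condition. This is the essential point, since the tail of a subcritical wave is expected to change sign.

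The second claim of the theorem is known for constant density \cite{Wheeler}. It removes the elevation hypothesis from the symmetry theorem of \cite{CWW}, which states that for smooth $\rho$ and $U$ a supercritical half-solitary wave of elevation, with $u,v$ bounded in $C^2$ and $\eta$ bounded in $C^3$, is symmetric and monotone on either side of its crest. In that setting, therefore, every nontrivial half-solitary wave with $F>F_*$ has this form. Such waves are constructed in \cite{CWW}, and for two layers in \cite{Sinambela}. We make no claim about subcritical waves with $F\le F_*$. This is the range of internal waves, where generalized solitary waves with oscillatory tails are known to occur \cite{SunShen}.

Our second theorem applies to all waves, whether periodic or not. It involves the bulk Richardson number
\[
\Ri=(\rho_b-\rho_t)\int_0^1\frac{ds}{\rho U^2}.
\]

\begin{theorem}\label{thm:BL}
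If $F<\Fcr$ and $\Ri\le1$, then $\FF<\FF_0$ for every nontrivial wave. The statement becomes false if the constant $1$ is replaced by any larger number.
\end{theorem}

The inequality $\FF<\FF_0$ expresses that the wave resistance is positive. It is the upper bound in the conjecture of Benjamin and Lighthill \cite{BL}. For constant density, where $\Ri=0$, it was proved by Benjamin \cite{Benjamin} for irrotational Stokes waves and by Lokharu \cite{LokharuBL} for arbitrary waves with vorticity. The lower bound in the conjecture is not considered here.

The nonexistence of subcritical waves and the bound on $\FF$ both follow from one comparison principle, Proposition~\ref{p:main}. Its proof uses two known devices. One is the flow force flux function of \cite{KLW}, which solves a homogeneous elliptic equation when the density is constant. The other, due to Lokharu \cite{LokharuNeg}, is to match a laminar flow with the wave at a point of the bottom and to apply the Hopf lemma there. The flux function of \cite{KLW} relies on the invariance of the interior equation under vertical translations, which is lost for variable density. We show that its role can be taken by the sum of the partial flow force and the action of any field of laminar flows. Such a field need not exist globally, but a minimization over profiles produces one near the only point where it is required.

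\section{Preliminaries}

\subsection{Reformulation of the problem}

In the variables $(x,s)$, which go back to Dubreil-Jacotin \cite{DJ}, we have $u=U/(1+w_s)$ and $v=uw_x$. We use the functions
\[
\ell(z)=\frac{z^2}{2(1+z)},\qquad N(z)=\ell'(z)=\frac12\Big(1-\frac1{(1+z)^2}\Big),\qquad z>-1 .
\]
Here $N$ is increasing and strictly concave, $N(z)\le z$, and
\begin{equation}\label{breg}
\ell(z)-\ell(\xi)-N(\xi)(z-\xi)=\frac{(z-\xi)^2}{2(1+z)(1+\xi)^2}.
\end{equation}
By \eqref{bern}, the excess pressure $p=P-P_0(s)$ is
\begin{equation}\label{pq}
p=q-\rho w,\qquad\text{where}\quad q=a\Big(N(w_s)-\frac{w_x^2}{2(1+w_s)^2}\Big).
\end{equation}
Equation \eqref{euler:v} and the boundary conditions now take the form
\begin{subequations}\label{height}
\begin{gather}
\Big(\frac{aw_x}{1+w_s}\Big)_x+p_s+\rho w_s=0\quad\text{in each }S_i,\label{height:main}\\
p\in C(S),\qquad p=0\ \text{ on } s=1,\qquad w=0\ \text{ on } s=0,
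\end{gather}
\end{subequations}
and \eqref{uni} gives $\inf(1+w_s)>0$. Integrating \eqref{height:main} from $s$ to $1$, we find that away from the interfaces
\begin{equation}\label{int}
q(x,s)=\partial_x\int_s^1\frac{aw_x}{1+w_s}\,ds'+\int_{(s,1]}w\,d\nu .
\end{equation}

The partial flow force is defined by
\begin{equation}\label{Q}
Q(x,s)=\int_0^s\Big(a\,\frac{w_s^2-w_x^2}{2(1+w_s)}-\rho ww_s\Big)ds' .
\end{equation}
Using \eqref{pq}, one checks that $(P+\varrho u^2)(1+w_s)=P_0+a+(P_0w)_s+Q_s$. Furthermore, \eqref{height:main} shows that $\partial_xQ_s=\partial_s(w_xp)$ in each layer. The product $w_xp$ is continuous and vanishes on the bottom, and so
\begin{equation}\label{Q:prop}
Q(x,1)=\FF-\FF_0,\qquad Q_x=w_xp .
\end{equation}

For a wave $w$, let $\HH(w)$ be the closure of the set of its horizontal translates with respect to $C^2$ convergence on compact subsets of each layer. This set is compact. Its elements are waves with the same bounds and the same flow force as $w$.

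\subsection{Laminar profiles and auxiliary functions}

For a profile $k$ on $[0,1]$ with $k(0)=0$ we put
\begin{equation}\label{I}
I[k]=\int_0^1L(k)\,ds=\int_0^1a\,\ell(k')\,ds-\frac12\int k^2\,d\nu,\qquad L(k)=a\,\ell(k')-\rho kk' .
\end{equation}
This is the value of $Q(x,1)$ for $w=k(s)$; the corresponding variational formulation is that of Turner \cite{Turner}. Definition \eqref{Fstar} means that
\begin{equation}\label{Fstar2}
\frac{F^2}2\int k^2\,d\mu\le F_*^2\int_0^1a\,\ell(k')\,ds\qquad\text{if } k(0)=k(1)=0 .
\end{equation}
A profile $k$ which is $C^2$ in each layer is called \emph{laminar} if the function
\begin{equation}\label{laminar}
\pi=aN(k')-\rho k\quad\text{is continuous and}\quad\pi'=-\rho k' .
\end{equation}
This is the Euler--Lagrange equation of $I$ with fixed end values. It is also problem \eqref{height} for functions independent of $x$, with the condition at $s=1$ left out. We denote by $k_\beta$ the laminar profile with $k(0)=0$ and $\pi(0)=\beta$, whenever it exists on $[0,1]$. It is characterized by
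\begin{equation}\label{kbeta}
aN(k_\beta'(s))=\beta-\int_{(0,s)}k_\beta\,d\mu,\qquad k_\beta(0)=0 .
\end{equation}
We say that $k_\beta$ is \emph{minimizing} if $I[k_\beta]\le I[j]$ for all profiles $j$ with $j(0)=0$ and $j(1)=k_\beta(1)$.

\begin{lemma}\label{l:min}
If $F_*^2(1+k_\beta')^3\le F^2$ in every layer, then $k_\beta$ is minimizing.
\end{lemma}

\begin{proof}
Write $k=k_\beta$, $h=\sup(1+k')$ and $j=k+\zeta$, where $\zeta(0)=\zeta(1)=0$. Since $0<1+j'\le h(1+\zeta'/h)$, the function $\zeta/h$ is a profile. The first variation of $I$ at $k$ vanishes, so \eqref{breg} gives
\[
I[j]-I[k]=\int_0^1\frac{a\,\zeta'^2\,ds}{2(1+j')(1+k')^2}-\frac12\int\zeta^2\,d\mu
\ge\frac1h\int_0^1a\,\ell(\zeta'/h)\,ds-\frac12\int\zeta^2\,d\mu .
\]
Applying \eqref{Fstar2} to $\zeta/h$, we see that the right-hand side is non-negative when $F_*^2h^3\le F^2$.
\end{proof}

From now on $\varphi$ is a non-negative maximizer in \eqref{Fcr}, and $\lambda=F^2/\Fcr^2$. Then
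\begin{equation}\label{phi}
a\varphi'(s)=\lambda\int_{(s,1]}\varphi\,d\nu,\qquad\text{so that}\qquad\int_0^1a\varphi'\zeta'\,ds=\lambda\int\varphi\zeta\,d\nu\quad\text{if }\zeta(0)=0 .
\end{equation}
It follows that $\varphi$ is $C^2$ in each layer and that $\inf\varphi'>0$. We normalize it by $\varphi(1)=1$.

\begin{lemma}\label{l:small}
Let $F_*<F<\Fcr$. There is $\beta_0>0$ such that for $|\beta|<\beta_0$ the profile $k_\beta$ exists and is minimizing, and $I[k_\beta]<0$ unless $\beta=0$.
\end{lemma}

\begin{proof}
Relations \eqref{laminar} form a system of ordinary differential equations for $(k,\pi)$ which has the zero solution. Hence $k_\beta$ exists for small $\beta$, and $k_\beta'\to0$ uniformly as $\beta\to0$. By Lemma~\ref{l:min} it is minimizing for small $\beta$. Let $\beta\ne0$ and $t=k_\beta(1)$. If $t=0$, then $I[k_\beta]\le I[0]=0$, whereas \eqref{Fstar2} and $F>F_*$ give $I[k_\beta]>0$. So $t\neq0$. Since $\lambda<1$, we conclude that
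\[
I[k_\beta]\le I[t\varphi]=\tfrac12(\lambda-1)t^2\int\varphi^2\,d\nu+O(|t|^3)<0
\]
when $\beta$, and therefore $t$, is small.
\end{proof}

\subsection{Flow force flux functions}

This subsection is devoted to the following comparison principle. Its first hypothesis means that the wave and the laminar flow have equal velocities at one point of the bottom. For Stokes waves of constant density, an inequality of this kind appears in \cite[Lemma 3.1]{LokharuNeg}.

\begin{proposition}\label{p:main}
Let $w$ be a wave and let $k=k_\beta$ be a minimizing laminar profile. If
\[
p(x_0,0)=\beta\ \text{ for some }x_0\in\R\qquad\text{and}\qquad \FF-\FF_0\ge I[k],
\]
then $w(x,s)=k(s)$ everywhere in $S$.
\end{proposition}

Since $\ell$ grows only linearly, we first modify it for large slopes. Fix $M>0$ greater than $\sup w_s$ and $\sup k'$. Let $\chi$ be a smooth convex function with $\chi=0$ on $(-\infty,M]$ and $\chi''=1$ for large arguments, and set
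\[
\tilde\ell=\ell+\chi,\qquad\tilde N=\tilde\ell',\qquad\tilde L(j)=a\,\tilde\ell(j')-\rho jj' .
\]
Then $\tilde\ell\ge\ell$ and $\tilde\ell(z)\ge cz^2$ with some $c>0$. The function $\tilde N$ is a diffeomorphism of $(-1,\infty)$ onto $\R$ with a Lipschitz inverse. By an \emph{extremal} we mean the first component of a continuous solution $(j,\pi)$ to
\begin{equation}\label{ext}
j'=\tilde N^{-1}\Big(\frac{\pi+\rho j}{a}\Big),\qquad\pi'=-\rho j' .
\end{equation}
Extremals continue uniquely to all of $[0,1]$, and $k$ is one of them.

A quadruple $(\hat w,x,s,j)$ is called \emph{admissible} if $\hat w\in\HH(w)$, $x\in\R$, $0\le s<1$, and $j$ is a profile on $[s,1]$ with
\[
j(s)=\hat w(x,s),\qquad j(1)=k(1).
\]
With $\hat Q$ denoting the partial flow force of $\hat w$, we define
\[
\Psi(\hat w,x,s,j)=\hat Q(x,s)+\int_s^1\tilde L(j)\,ds',\qquad m=\inf\Psi .
\]
The function $s'+j(s')$ increases and takes values in $[0,1+k(1)]$. Hence $\sup|j|$ and $\int|j'|$ are bounded uniformly over admissible quadruples, and $m$ is finite. The quadruple $(w,x_0,0,k)$ shows that $m\le I[k]$.

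\begin{lemma}\label{l:local}
Suppose that $\Psi(\hat w,x_*,s_*,j)=m$, and that either $s_*>0$ or the quadruple is $(w,x_0,0,k)$. Then $j$ is an extremal, and its continuation satisfies $\hat w(x,s)=j(s)$ in a neighbourhood of $(x_*,s_*)$ in $S$.
\end{lemma}

\begin{proof}
We drop the hat from the notation and proceed in four steps.

\emph{Step 1: $j$ is an extremal.} Among profiles $i$ with the same end values, $j$ minimizes
\[
\int_{s_*}^1\tilde L(i)\,ds=\int_{s_*}^1a\,\tilde\ell(i')\,ds-\frac12\int_{(s_*,1)}i^2\,d\mu+\mathrm{const}.
\]
Because $i^2-j^2\ge2j(i-j)$, it also minimizes $\int_{s_*}^1(a\tilde\ell(i')-Gi')\,ds$, where $G(s)=\int_{(s,1)}j\,d\mu$. There is a constant $C$ for which the integral of $\tilde N^{-1}((G+C)/a)$ over $(s_*,1)$ equals $j(1)-j(s_*)$. The profile with this derivative minimizes $a\tilde\ell(i')-(G+C)i'$ pointwise. By strict convexity it coincides with $j$. Thus $a\tilde N(j')=G+C$, and \eqref{ext} holds with $\pi=G+C-\rho j$.

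\emph{Step 2: the flux function.} Take $s^\dagger\in(s_*,1)$ such that $(s_*,s^\dagger]$ contains no interface. Let $(j_\epsilon,\pi_\epsilon)$ be the solution of \eqref{ext} with
\[
j_\epsilon(s^\dagger)=j(s^\dagger),\qquad\pi_\epsilon(s^\dagger)=\pi(s^\dagger)+\epsilon .
\]
The function $\partial_\epsilon j_\epsilon|_{\epsilon=0}$ vanishes at $s^\dagger$. By the linearization of \eqref{ext}, its derivative is positive on $(s_*,s^\dagger]$ if $s^\dagger$ is close to $s_*$. We fix such an $s^\dagger$. Then the graphs $z=j_\epsilon(s)$ foliate a neighbourhood of $(s_*,j(s_*))$. For $z=j_\epsilon(s)$ in this neighbourhood we put
\[
\xi(s,z)=j_\epsilon'(s),\qquad\Pi(s,z)=\pi_\epsilon(s),\qquad V(s,z)=\int_s^{s^\dagger}\tilde L(j_\epsilon)\,ds'+\int_{s^\dagger}^1\tilde L(j)\,ds' .
\]
The functions $\Pi=a\tilde N(\xi)-\rho z$ and $V$ are continuous. Both $\xi$ and $\Pi$ are $C^1$ on each side of the line $s=s_*$, up to that line. (If $s_*=0$, there is only the upper side.) The first variation formula gives the Hamilton--Jacobi relations
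\[
V_z=-\Pi,\qquad V_s=\Pi\xi-a\,\tilde\ell(\xi)+\rho z\xi .
\]
We define the flux function near $(x_*,s_*)$ by
\[
\Phi(x,s)=Q(x,s)+V(s,w(x,s)).
\]
Each of its values is a value of $\Psi$, so $\Phi\ge m=\Phi(x_*,s_*)$. From \eqref{Q} and \eqref{Q:prop} we obtain, with $\xi$ and $\Pi$ evaluated at $(s,w)$,
\begin{equation}\label{Phi:der}
\Phi_x=w_x(p-\Pi),\qquad
\Phi_s=a\Big(\tilde\ell(w_s)-\tilde\ell(\xi)-\tilde N(\xi)(w_s-\xi)-\frac{w_x^2}{2(1+w_s)}\Big).
\end{equation}
Here we used that $w_s<M$. In particular, $\Phi$ is $C^2$ on each side of $s=s_*$. Wherever $\xi<M$, identity \eqref{breg} yields
\begin{equation}\label{Phi:s}
\Phi_s=\frac{a}{2(1+w_s)}\Big(\frac{(w_s-\xi)^2}{(1+\xi)^2}-w_x^2\Big).
\end{equation}

\emph{Step 3: at $(x_*,s_*)$ we have $w_x=0$, and $w_s=\xi$ on each side.} If $s_*=0$, this follows from $w(\cdot,0)=0$ and $p(x_0,0)=\beta$. Let $s_*>0$, and mark the limits from above and from below by $\pm$. At the minimum point,
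\[
\Phi_x=0,\qquad\Phi_s^-\le0\le\Phi_s^+ .
\]
Assume that $w_x\neq0$. Then $p=\Pi$, which on the upper side reads
\[
\tilde N(\xi)=N(w_s)-\frac{w_x^2}{2(1+w_s)^2}.
\]
Hence $\xi<w_s<M$ and $(1+w_s)^2=(1+\xi)^2(1+w_x^2)$. It follows that
\[
0<\frac{w_s-\xi}{1+\xi}=\sqrt{1+w_x^2}-1<|w_x|,
\]
and \eqref{Phi:s} gives $\Phi_s^+<0$, which is impossible. So $w_x=0$. Now \eqref{Phi:der}, the inequality $\Phi_s^-\le0$ and the strict convexity of $\tilde\ell$ imply $\xi^-=w_s^-$. Therefore $p=\Pi$ on the lower side. Both functions are continuous, so the same is true on the upper side, and $\xi^+=w_s^+$.

\emph{Step 4: an elliptic equation.} By Step 3 we have $\xi<M$ near $(x_*,s_*)$, so the extremals of the field are laminar there. We work on one side of the streamline $s=s_*$ and return to the variables $(x,y)$. Let $s=\theta(x,y)$ be the inverse of $y=s+w(x,s)$. Then $\theta_y=1/(1+w_s)$, $\theta_x=-w_x\theta_y$, and \eqref{height:main} becomes Long's equation
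\begin{equation}\label{long}
a\Delta\theta+\tfrac12a'(|\nabla\theta|^2-1)+\rho'(y-\theta)=0,
\end{equation}
where $a,a',\rho'$ are evaluated at $\theta$. Put $b(y,s)=1/(1+\xi(s,y-s))$. Every member of the field gives a solution of \eqref{long} which is independent of $x$ and has $\theta_y=b(y,\theta)$. Consequently
\begin{equation}\label{long:b}
a(b_y+bb_s)+\tfrac12a'(b^2-1)+\rho'(y-s)=0 .
\end{equation}
We introduce
\[
X=\theta_x,\qquad Y=\theta_y-b(y,\theta).
\]
Subtracting \eqref{long:b} from \eqref{long}, we get the first of the relations
\begin{equation}\label{CR}
X_x+Y_y=-b_sY-\frac{a'}{2a}(X^2+Y^2+2bY),\qquad Y_x-X_y=-b_sX .
\end{equation}
The second holds by the definition of $X$ and $Y$. Since $p-\Pi=\frac12a(b^2-|\nabla\theta|^2)$, formulas \eqref{Phi:der} and \eqref{Phi:s} turn into
\[
\partial_x\Phi=aXY,\qquad\partial_y\Phi=\tfrac12a(Y^2-X^2),\qquad\text{so that}\quad|\nabla\Phi|=\tfrac12a(X^2+Y^2).
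\]
Here and below the derivatives are taken in the variables $(x,y)$. Differentiating once more and using \eqref{CR}, we find
\begin{align*}
\Delta\Phi&=a'\big(X^2Y+\tfrac12(Y+b)(Y^2-X^2)\big)+aY(X_x+Y_y)+aX(Y_x-X_y)\\
&=-\big(ab_s+\tfrac12a'b\big)(X^2+Y^2)=-\Big(2b_s+\frac{a'b}{a}\Big)|\nabla\Phi| .
\end{align*}
Thus $\Delta\Phi+\mathbf b\cdot\nabla\Phi=0$ with a bounded vector field $\mathbf b$.

The function $\Phi$ attains its minimum at a point of the $C^2$ curve $\theta=s_*$, and by Step 3 its gradient vanishes at this point. The Hopf lemma and the strong maximum principle \cite[Section 3.2]{GT} show that $\Phi$ is constant near this point, on each side of the curve. Then $X=Y=0$, that is, $w_x=0$ and $w_s=\xi(s,w)$. Since $w(x_*,s_*)=j(s_*)$, it follows that $w=j$ near $(x_*,s_*)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:main}]
We first show that $m=I[k]$. Suppose instead that $m<I[k]$, and let $(w_n,x_n,s_n,j_n)$ be a minimizing sequence. After translations we have $x_n=0$. Extend $j_n$ to $[0,s_n]$ by a constant. Since $\tilde\ell(z)\ge cz^2$, the sequence $j_n$ is bounded in $H^1(0,1)$. Along a subsequence, $w_n\to\hat w$ in $\HH(w)$, $s_n\to s_*$, and $j_n\to j$ uniformly and weakly in $H^1$. If $s_*=1$, then $\int_{s_n}^1|j_n'|\to0$. As $\tilde\ell\ge0$, this gives
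\[
m\ge\hat Q(0,1)=\FF-\FF_0\ge I[k],
\]
a contradiction. Hence $s_*<1$. The function $\tilde\ell$, extended by $+\infty$ to $z\le-1$, is convex and lower semicontinuous. Therefore $(\hat w,0,s_*,j)$ is admissible and $\Psi=m$ at this quadruple.

The same argument, applied to a sequence of minimizers, provides a minimizer with the least possible $s_*$. We cannot have $s_*=0$, for then $m\ge I[j]\ge I[k]$ because $k$ is minimizing. So Lemma~\ref{l:local} applies, and $\hat w=j$ near $(0,s_*)$. There $\hat Q_s=L(j)=\tilde L(j)$, and hence $\Psi(\hat w,0,s,j)=m$ for all $s$ slightly less than $s_*$. This contradicts the choice of $s_*$ and proves that $m=I[k]$.

Now consider the set
\[
E=\Big\{(x,s)\in\R\times(0,1):\ w(x,s)=k(s),\ \ Q(x,s)=\int_0^sL(k)\,ds'\Big\},
\]
which is closed in $\R\times(0,1)$. The quadruple $(w,x_0,0,k)$ is a minimizer, so $w=k$ near $(x_0,0)$ by Lemma~\ref{l:local}. Thus $E$ is not empty. If $(x,s)\in E$, then $\Psi(w,x,s,k)=m$, and the lemma gives $w=k$ near $(x,s)$. In this neighbourhood $Q_x=0$ and $Q_s=L(k)$, so $E$ is open. We conclude that $E=\R\times(0,1)$.
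\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We begin with the main case $F_*<F<\Fcr$. Let $w$ be a half-solitary wave. Its second derivatives are bounded in each layer, so $\nabla w\to0$ uniformly as $x\to+\infty$. Therefore $\FF=\FF_0$ by \eqref{Q:prop}, and $p(x,0)\to0$. Choose $x_0$ such that $\beta=p(x_0,0)$ satisfies $|\beta|<\beta_0$. By Lemma~\ref{l:small}, the profile $k_\beta$ is minimizing and $I[k_\beta]\le0=\FF-\FF_0$. Proposition~\ref{p:main} shows that $w=k_\beta$ does not depend on $x$. Since $w$ decays, it vanishes identically.

Next let $F=\Fcr$, so that $\lambda=1$. For solitary waves this case is treated in \cite{CWW}, by an integral identity with the weight $\varphi$. A similar identity covers all waves. Put
\[
f(x)=\int_0^1\frac{a\varphi w_x}{1+w_s}\,ds .
\]
We multiply \eqref{int} by $\varphi'$, integrate, and use \eqref{phi}. This gives
\[
f'(x)=\int_0^1\varphi'(q-aw_s)\,ds=-\int_0^1a\varphi'\Big(w_s-N(w_s)+\frac{w_x^2}{2(1+w_s)^2}\Big)ds\le-c\int_0^1|\nabla w|^2\,ds
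\]
with some $c>0$, because $w_s$ stays in a compact subset of $(-1,\infty)$. The function $f$ is bounded, so $\nabla w\in L^2(S)$. Being uniformly continuous in each layer, $\nabla w$ tends to zero as $|x|\to\infty$. Then $f(\pm\infty)=0$, which forces $w\equiv0$.

In the remaining case $F>\Fcr$ we use a sweeping argument, as was done for constant density in \cite{Wheeler}.

\begin{lemma}\label{l:touch}
Let $j$ be a profile with $j(0)=0$ which is $C^2$ in each layer, and put $\pi=aN(j')-\rho j$. Suppose that $\pi'+\rho j'\ge0$ in each layer, that $\pi^+\ge\pi^-$ at the interfaces, and that $\pi(1)\le0$. If $w\ge j$ is a wave, then either $w\equiv j$, or $w>j$ for $s>0$ and $w_s>j'$ on $s=0$.
\end{lemma}

\begin{proof}
By \eqref{height:main}, in each layer $\zeta=w-j\ge0$ is a supersolution of a linear uniformly elliptic equation with bounded coefficients. The strong maximum principle and the Hopf lemma apply at zeros of $\zeta$, whatever the sign of the zeroth order coefficient. Suppose that $\zeta\not\equiv0$ in some layer, so that $\zeta>0$ inside it. At a zero of $\zeta$ on an adjacent interface we would have $w_x=0$ and $\zeta_s^-\le0\le\zeta_s^+$, with at least one strict inequality. Then \eqref{pq} gives $p^+-p^->\pi^+-\pi^-\ge0$, although $p$ is continuous. Hence $\zeta>0$ on the adjacent interfaces, and by induction $\zeta>0$ for $0<s<1$. At a zero on $s=1$ we would have $w_x=0$ and $\zeta_s<0$, so that $p<\pi(1)\le0$. This is also impossible. Finally, $\zeta_s>0$ on the bottom by the Hopf lemma.
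\end{proof}

For $\tau\ge0$ define the profile $j_\tau$ by $j_\tau(0)=0$ and $N(j_\tau')=-\tau\varphi'$. It decreases with $\tau$, and $j_\tau'\to-1$ uniformly as $\tau\to\infty$. Since $N(z)\le z$, we have $j_\tau\ge-\tau\varphi$. By \eqref{phi}, the function $\pi_\tau=-\tau a\varphi'-\rho j_\tau$ satisfies
\[
d\pi_\tau+\rho j_\tau'\,ds=(\lambda\tau\varphi+j_\tau)\,d\mu\ge0,\qquad\pi_\tau(1)=-\rho_t(\lambda\tau+j_\tau(1))\le-\rho_t(\lambda-1)\tau .
\]
As $\lambda>1$, Lemma~\ref{l:touch} applies to $j_\tau$, and $j_\tau$ is not a wave when $\tau>0$.

Let $w$ be a wave. Since $\inf w_s>-1$, we have $w\ge j_\tau$ for large $\tau$. Let $\tau_*\ge0$ be the least value with this property, and suppose that $\tau_*>0$. Then $\inf\,(w-j_{\tau_*})/s=0$, for otherwise $\tau_*$ could be decreased. Passing to a limit of translates, we obtain $\hat w\in\HH(w)$ with $\hat w\ge j_{\tau_*}$, such that either $\hat w=j_{\tau_*}$ at a point with $s>0$ or $\hat w_s=j_{\tau_*}'$ at a point of the bottom. This contradicts Lemma~\ref{l:touch}. Thus $w\ge j_0=0$, and one more application of the lemma completes the proof of the theorem.\qed

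\begin{proof}[Proof of Corollary~\ref{cor}]
If $\rho_b=\rho_t$, then $F_*=0$ and $\Fcr=1$. Otherwise $\rho$ is the average, with respect to the probability measure $d\mu(z)/(\rho_b-\rho_t)$, of the two-layer densities $\rho_z$ equal to $\rho_b$ for $s<z$ and to $\rho_t$ for $s>z$. Let $k$ be a profile with $k(0)=k(1)=0$. The Cauchy--Schwarz inequality, used twice, gives
\[
\int_0^1\rho_z\frac{k'^2}{1+k'}\,ds\ge k(z)^2\Big(\frac{\rho_b}{z+k(z)}+\frac{\rho_t}{1-z-k(z)}\Big)\ge k(z)^2(\sqrt{\rho_b}+\sqrt{\rho_t})^2 .
\]
Averaging over $z$, we obtain $F_*^2\le\varkappa$. Further, a direct calculation shows that
\[
\int_0^1(2s-1+\varkappa)\rho_z\,ds=(\rho_b-\rho_t)\Big(z-\frac{1-\varkappa}2\Big)^2\ge0 .
\]
After averaging, $\int s^2\,d\nu=\int_0^12s\rho\,ds\ge(1-\varkappa)\int_0^1\rho\,ds$. The test function $s$ in \eqref{Fcr} now gives $\Fcr^2\ge1-\varkappa$.
\end{proof}

\section{Proof of Theorem \ref{thm:BL}}

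The condition $\Ri\le1$ enters through the following lemma.

\begin{lemma}\label{l:Ri}
Let $\Ri\le1$. Then $F>F_*$. Moreover, if $D$ is a Lipschitz function on $[0,1]$ with
\begin{equation}\label{D}
D(0)=0,\qquad a(s)D'(s)\ge-\Big(\int_{(0,s)}D\,d\mu\Big)_+\quad\text{a.e.},
\end{equation}
then $D\ge0$. Here $(\cdot)_+$ is the positive part.
\end{lemma}

\begin{proof}
For the first claim we may assume that $\rho_b>\rho_t$. Let $k$ be a profile with $k(0)=k(1)=0$, and let $h=\max|k|$. The integral of $|k'|$ over each of the sets $\{k'<0\}$ and $\{k'>0\}$ is at least $h$. On the first set $2\ell(k')\ge k'^2$, while $\int_0^1(1+k')\,ds=1$. Hence, by the Cauchy--Schwarz inequality,
\[
h^2\le\int_0^1\frac{ds}a\int_{\{k'<0\}}2a\,\ell(k')\,ds,\qquad h^2\le\int_{\{k'>0\}}2\ell(k')\,ds .
\]
Since $\int k^2d\mu\le(\rho_b-\rho_t)h^2$, we get $F^2/F_*^2\ge1/\Ri+\inf a/(\rho_b-\rho_t)>1$.

For the second claim fix $s$, and let $h\ge0$ be the maximum of $D$ on $[0,s]$. Integrating \eqref{D} from the point of maximum to $s$, we find $D(s)\ge h-\Ri\,h\ge0$.
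\end{proof}

Let $Z(z)=N^{-1}(z)=(1-2z)^{-1/2}-1$ for $z\le0$, and $Z(z)=z$ for $z\ge0$. This function is increasing and convex, has Lipschitz constant $1$, and satisfies $Z(N(z))\le z$. For each $\beta\in\R$ the Volterra equation
\begin{equation}\label{volt}
j'=Z(\sigma/a),\qquad\sigma(s)=\beta-\int_{(0,s)}j\,d\mu,\qquad j(0)=0
\end{equation}
has a unique solution, and $j'$ depends continuously on $\beta$ in the uniform norm. We claim that $j$ and $\sigma$ have the sign of $\beta$. If $\beta\ge0$, then $D=j$ satisfies \eqref{D}, so $j\ge0$. It follows in turn that $\sigma\le\beta$, that $j\le\beta\int_0^1a^{-1}$, and that $\sigma\ge\beta(1-\Ri)\ge0$. For $\beta\le0$ we argue in the same way with $D=-j$.

In particular, for $\beta\le0$ equation \eqref{volt} coincides with \eqref{kbeta}. So $k_\beta=j$ exists and has $k_\beta'\le0$. By Lemmas~\ref{l:min} and~\ref{l:Ri}, it is minimizing.

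Now let $w$ be a wave with $\FF\ge\FF_0$. We have to show that it is trivial. The averages of $w$ and $q$ over $0<x<T$ converge along a sequence $T\to\infty$, in $C^1$ and in $C^0$ of each layer respectively. Call the limits $\bar w(s)$ and $\bar q(s)$. From now on $\beta=\bar q(0)$, which is the mean value of $p$ on the bottom. By \eqref{int},
\[
\bar q(s)=\int_{(s,1]}\bar w\,d\nu=\beta-\int_{(0,s)}\bar w\,d\mu .
\]
Since $q\le aN(w_s)$, we have $w_s\ge Z(q/a)$, and Jensen's inequality gives $\bar w'\ge Z(\bar q/a)$. Let $j$ and $\sigma$ solve \eqref{volt} with this $\beta$. Then $D=\bar w-j$ satisfies $aD'\ge-(\sigma-\bar q)_+$, which is \eqref{D}. Hence $\bar w\ge j$, and therefore
\begin{equation}\label{R}
\sigma(s)=R+\int_{(s,1]}j\,d\nu,\qquad\text{where}\quad R=\int(\bar w-j)\,d\nu\ge0 .
\end{equation}

Suppose that $\beta>0$. Then $aj'=\sigma\ge0$ and $j(1)>0$. We multiply \eqref{R} by $\varphi'$ and integrate. In view of \eqref{phi}, the result is
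\[
R=(\lambda-1)\int j\varphi\,d\nu<0,
\]
a contradiction. Thus $\beta\le0$ and $j=k_\beta$. If $\beta<0$, we use the inequality $2\ell(z)<zN(z)$, valid for $-1<z<0$. Together with \eqref{R} it yields
\[
2I[k_\beta]<\int_0^1\sigma j'\,ds-\int j^2\,d\nu=R\,j(1)\le0 .
\]

It follows that $\beta$ lies in an open interval $J$ with the following property: for all $\beta'\in J$ the profile $k_{\beta'}$ is minimizing, and $I[k_{\beta'}]<0$ unless $\beta'=0$. For $\beta<0$ this holds by continuity, and for $\beta=0$ it is Lemma~\ref{l:small}. The function $p(\cdot,0)$ is continuous and has mean value $\beta$, so it takes some value $\beta'\in J$. Proposition~\ref{p:main} gives $w=k_{\beta'}$. But then $I[k_{\beta'}]=\FF-\FF_0\ge0$, so $\beta'=0$ and $w\equiv0$.

It remains to see that the constant $1$ is sharp. Fix $\rho_b>\rho_t>0$ and $0<a_1<\rho_b-\rho_t$. For small $\epsilon>0$ consider the two-layer stream with
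\[
(\rho,a)=(\rho_b,a_1)\ \text{ for } s<1-\epsilon^2,\qquad(\rho,a)=(\rho_t,\epsilon)\ \text{ for } s>1-\epsilon^2 .
\]
As $\epsilon\to0$, its Richardson number tends to $(\rho_b-\rho_t)/a_1$, which can be any number greater than $1$. The test function $\min(s,1-\epsilon^2)$ in \eqref{Fcr} shows that the stream is subcritical for small $\epsilon$. Let $k$ be linear in each layer, with $k(0)=0$, $k(1-\epsilon^2)=\epsilon A$ and $k(1)=\epsilon B$. Then
\[
\frac{2I[k]}{\epsilon^2}=\frac{a_1A^2}{1-\epsilon^2+\epsilon A}+\frac{(B-A)^2}{\epsilon+B-A}-(\rho_b-\rho_t)A^2-\rho_tB^2 .
\]
The derivatives of this function with respect to $A$ and $B$ vanish exactly when $\pi$ is continuous and $\pi(1)=0$, that is, when $w=k$ solves \eqref{height}. For $\epsilon=0$ and $B>A$ the function equals
\[
B-A-(\rho_b-\rho_t-a_1)A^2-\rho_tB^2 .
\]
It has a nondegenerate positive maximum at a point with $A<0<B$. By the implicit function theorem, for small $\epsilon>0$ there is a nearby critical point with $I[k]>0$. This is a nontrivial wave, independent of $x$, for which $\FF>\FF_0$.\qed

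\end{document}
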